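\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,amscd,enumitem}

\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\Orb}{\mathcal O}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Hurwitz existence problem and rotation angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Pakovich states that the pullback of a good orbifold on the sphere by a rational function $f$ is good, and that if this pullback has positive Euler characteristic, then $f$ factors through a covering map from the pullback to the original orbifold. The theorem accounts for many non-realizable branch data in the Hurwitz existence problem. We give a short self-contained proof, in which both assertions come from computing the angle of one rotation. It uses no fiber products, no function fields, and no list of finite M\"obius groups.
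\end{abstract}

\maketitle

\section{Introduction}

The local degrees of a rational function of degree $n$ over its critical values form a collection of partitions of $n$ subject to the Riemann--Hurwitz formula. The Hurwitz existence problem, in genus zero, is to decide which collections subject to this formula come from a rational function (see \cite{eks}, \cite{pet}). Orbifolds were applied to this problem by Pascali and Petronio \cite{pp}, and a general orbifold obstruction was found by Pakovich \cite{pak}. The purpose of this note is to simplify the proof of his theorem.

We first fix the terminology. All holomorphic maps are non-constant. An \emph{orbifold} $\Orb=(\CP,\nu)$ is given by a function $\nu:\CP\to\mathbb N$ equal to one outside a finite set of \emph{singular points}. The values of $\nu$ are called \emph{weights}, the weights of the singular points form the \emph{signature}, and
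\[
\chi(\Orb)=2-\sum_{z}\Bigl(1-\frac1{\nu(z)}\Bigr).
\]
A rational function $w$ is a \emph{covering map} $(\CP,\nu_1)\to(\CP,\nu_2)$ if $\nu_2(w(z))=\nu_1(z)\deg_zw$ for all $z$. A \emph{universal covering} of $\Orb$ is a holomorphic branched covering $\theta_{\Orb}:X\to\CP$, with $X$ simply connected, whose local degree at each $x\in X$ is $\nu(\theta_{\Orb}(x))$. The orbifold is \emph{good} if such a map exists, and \emph{bad} if not. The \emph{pullback} $f^*(\Orb)$ by a holomorphic map $f$ has the weights
\begin{equation}\label{pull}
\nu'(z)=\frac{\nu(f(z))}{\gcd\bigl(\deg_zf,\nu(f(z))\bigr)}.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{pak}}]\label{main}
For every rational function $f$ and every good orbifold $\Orb$ on $\CP$, the following are true.
\begin{enumerate}[label=\Roman*.,font=\normalfont\bfseries]
\item The pullback $f^*(\Orb)$ is good.
\item Suppose that $\chi(f^*(\Orb))>0$. Then $\chi(\Orb)>0$, and one can find universal coverings $\theta_{\Orb}$, $\theta_{f^*(\Orb)}$ and rational functions $q,t,w$ such that
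\begin{enumerate}[label=\arabic*),font=\normalfont]
\item $f\circ\theta_{f^*(\Orb)}=\theta_{\Orb}\circ q$;
\item $f=w\circ t$ and $\theta_{\Orb}=w\circ\theta_{f^*(\Orb)}$;
\item $w:f^*(\Orb)\to\Orb$ is a covering map, and $\deg w=\chi(f^*(\Orb))/\chi(\Orb)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

For instance, no function of degree four has the partitions $(2,2)$, $(2,2)$, $(3,1)$. Otherwise, putting the weights $2,2,3$ at its critical values, we would get a good orbifold whose pullback has a single singular point and is therefore bad.

The proof in \cite{pak} passes to a component of the fiber product of $f$ and $\theta_{\Orb}$. It finds the ramification of this component by Abhyankar's lemma, and its genus by the Riemann--Hurwitz formula. It then embeds one deck group in the other by an argument with function fields. It also relies on an inequality for Euler characteristics, on the behavior of pullbacks under composition, and on the classification of finite M\"obius groups. In a later paper on plane graphs with at most two exceptional vertices or faces \cite[Section 3]{graphs}, Pakovich reproves several results of \cite{pak} by analytic continuation of $\theta_{\Orb}^{-1}\circ f$, in a series of separate statements.

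Our proof needs none of the tools of \cite{pak} just listed, and it treats all signatures together. The starting point is that the weight \eqref{pull} is the order of the root of unity
\[
\exp\bigl(2\pi i\,\deg_zf/\nu(f(z))\bigr).
\]
We compose $f$ with any Galois rational function $p$ that is ramified enough for $f\circ p$ to lift through $\theta_{\Orb}$. The lift carries a rotation of $p$ about a point over $z$ to a rotation with exactly this multiplier. Taking $p=z^N$ gives assertion~I. Taking $p=\theta_{f^*(\Orb)}$ shows that one deck group embeds in the other. After a change of coordinate it is a subgroup, and $w$ and $t$ are obtained by descending two invariant functions.

Several ingredients are known. The lift and the homomorphism of deck groups in Lemma~\ref{lift} are standard; see \cite[Proposition 3.1]{semi}, and \cite[Theorem 3.1]{graphs} for their use in the present setting. Using monodromy to replace fiber products is the idea of \cite{graphs}, and holonomy arguments for special cases of assertion~I appear in \cite{izm}. The embedding of deck groups and its use for the factorization are due to \cite{pak}, following the case of self-maps in \cite[Theorem 5.1]{semi}. Lemma~\ref{conj} is classical \cite{klein}, as is the counting of fixed points by which we prove it. What we add is the reduction of the whole theorem to Proposition~\ref{key}, in which $p$ need not be a covering map onto the pullback.

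Section~\ref{s2} contains the background and proofs of the two standard lemmas. Theorem~\ref{main} is proved in Section~\ref{s3}. In Section~\ref{s4}, we note that the same lifting gives the companion result of \cite{pak} for maps from a torus.

\section{Universal coverings and finite M\"obius groups}\label{s2}

\subsection{Lifting through a universal covering}
We take for granted the uniformization of orbifolds, as does \cite{pak} (see \cite[Appendix E]{mil}). An orbifold on $\CP$ is bad exactly when it has one singular point, or two singular points of different weights. The universal covering $\theta:X\to\CP$ of a good orbifold $\Orb$ is unique up to an isomorphism of $X$. Its deck group $\Gamma$ is transitive on each fiber, and $X$ is the sphere if and only if $\chi(\Orb)>0$. For a covering map $w:\Orb_1\to\Orb_2$, the Riemann--Hurwitz formula reads
\begin{equation}\label{rh}
\chi(\Orb_1)=\chi(\Orb_2)\deg w.
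\end{equation}

\begin{lemma}\label{lift}
Let $\theta:X\to\CP$ be a universal covering of $(\CP,\nu)$ with deck group $\Gamma$. Let $U$ be a simply connected Riemann surface, and $h:U\to\CP$ a holomorphic map such that $\nu(h(x))$ divides $\deg_xh$ for all $x\in U$. Then $h=\theta\circ q$ for a holomorphic map $q:U\to X$. If $h$ is invariant under a group $H$ of automorphisms of $U$, then there is a homomorphism $\varphi:H\to\Gamma$ with
\begin{equation}\label{equi}
q\circ\sigma=\varphi(\sigma)\circ q,\qquad\sigma\in H.
\end{equation}
\end{lemma}

\begin{proof}
Fix $x\in U$ and put $m=\nu(h(x))$. Over a small coordinate disk centered at $h(x)$, the map $\theta$ is a disjoint union of copies of $u\mapsto u^m$. Since $m\mid\deg_xh$, we have $h=g^m$ with $g$ holomorphic on a disk $D$ around $x$. The germs of solutions of $\theta\circ q=h$ at points of $D$ are thus the germs of $\zeta g$, $\zeta^m=1$, in each copy, and they all extend to $D$. So a local solution continues along every path, and the monodromy theorem gives a solution $q$ on $U$.

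Now let $\sigma\in H$, so that $q\circ\sigma$ is another solution. Choose $x$ with $\nu(h(x))=1$, and $\gamma\in\Gamma$ with $\gamma(q(x))=q(\sigma(x))$. As $\theta$ is injective near this point, $\gamma\circ q=q\circ\sigma$ near $x$, and hence on $U$. Since $q$ is open, this equality determines $\gamma$. It follows that $\varphi(\sigma)=\gamma$ defines a homomorphism.
\end{proof}

\subsection{Finite groups of M\"obius transformations}
A M\"obius transformation of finite order is conjugate to $z\mapsto\zeta z$. Therefore its order equals the order of its multiplier (that is, its derivative) at any fixed point. If it is not the identity, it has exactly two fixed points, which it shares with its non-trivial powers.

Let $H$ be a finite M\"obius group. The multiplier embeds the stabilizer $H_x$ of a point $x$ in $\C^*$, so $H_x$ is cyclic. A \emph{quotient map} for $H$ is a rational function $p:\CP\to\CP/H\cong\CP$ whose fibers are the orbits of $H$. It has deck group $H$ and local degrees $\deg_xp=|H_x|$, and every $H$-invariant rational function is a rational function of $p$. A universal covering of an orbifold with $\chi>0$ is a quotient map for its deck group. Conversely, $p$ is a universal covering of the orbifold $\Orb_H$ having the weight $|H_x|$ at $p(x)$.

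The next fact is usually read off Klein's list. We give a direct argument.

\begin{lemma}\label{conj}
Isomorphic finite groups of M\"obius transformations are conjugate.
\end{lemma}

\begin{proof}
Let $H\neq1$ be such a group. A cyclic subgroup containing a stabilizer $H_x\ne1$ fixes $x$, so $H_x$ is a maximal cyclic subgroup. Conversely, a maximal cyclic subgroup fixes exactly two points, and it is the whole stabilizer of each, because stabilizers are cyclic. Thus, if $H$ has $c_m$ maximal cyclic subgroups of order $m>1$, then $2c_m$ points have a stabilizer of order $m$, and they form $2mc_m/|H|$ orbits. Hence the signature of $\Orb_H$ depends only on the abstract group $H$.

By \eqref{rh}, $\chi(\Orb_H)=2/|H|>0$, so there are at most three singular points, and they can be moved to any positions by a M\"obius transformation. Isomorphic groups therefore have quotient maps $p_1,p_2$ that are universal coverings of the same orbifold. By uniqueness, $p_1=p_2\circ\alpha$ for a M\"obius transformation $\alpha$, which conjugates the two deck groups.
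\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s3}

In this section, $\theta:X\to\CP$ is a universal covering of $\Orb=(\CP,\nu)$ with deck group $\Gamma$, and $f^*(\Orb)=(\CP,\nu')$.

\begin{proposition}\label{key}
Let $p$ be a quotient map for a finite M\"obius group $H$, and suppose that $\nu'(p(x))$ divides $|H_x|$ for all $x\in\CP$. Then $X$ is the sphere, and there are a rational function $q$ and a homomorphism $\varphi:H\to\Gamma$ satisfying $f\circ p=\theta\circ q$ and \eqref{equi}. Moreover,
\begin{equation}\label{order}
|\varphi(H_x)|=\nu'(p(x)),\qquad x\in\CP.
\end{equation}
\end{proposition}

\begin{proof}
For $x\in\CP$, put
\[
e=|H_x|=\deg_xp,\qquad d=\deg_{p(x)}f,\qquad m=\nu(f(p(x))).
\]
By hypothesis, $m/\gcd(d,m)$ divides $e$, so $m$ divides $de=\deg_x(f\circ p)$. Lemma~\ref{lift} applied to $h=f\circ p$ gives $q:\CP\to X$ and $\varphi$. The image of $q$ is open and compact, so $X$ is the sphere and $q$ is rational. By the chain rule, $\deg_xq=de/m$.

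Let $\sigma$ be the generator of $H_x$ with multiplier $\exp(2\pi i/e)$ at $x$. By \eqref{equi}, $\varphi(\sigma)$ fixes $q(x)$. Comparing the leading terms of the two sides of \eqref{equi} at $x$, we find that its multiplier there is
\[
\exp(2\pi i/e)^{\deg_xq}=\exp(2\pi i\,d/m).
\]
As $\varphi(\sigma)$ has finite order, its order is that of this number, namely $m/\gcd(d,m)=\nu'(p(x))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\textbf{I.} Suppose that $f^*(\Orb)$ is bad. Changing the coordinate in the source of $f$, we may assume that $\nu'=1$ outside $\{0,\infty\}$ and $\nu'(0)\ne\nu'(\infty)$. Apply Proposition~\ref{key} to $p(z)=z^N$, where $N=\nu'(0)\nu'(\infty)$, and $H=\{z\mapsto\zeta z:\zeta^N=1\}$. Since $H_0=H_\infty=H$, formula \eqref{order} gives
\[
\nu'(0)=|\varphi(H)|=\nu'(\infty),
\]
a contradiction.

\smallskip
\textbf{II.} By assertion~I and the hypothesis $\chi(f^*(\Orb))>0$, there is a rational universal covering $p=\theta_{f^*(\Orb)}$. Its deck group $H$ satisfies $|H_x|=\nu'(p(x))$ for all $x$, so Proposition~\ref{key} applies. It shows that $X$ is the sphere, whence $\chi(\Orb)>0$, and it gives equality~1). By \eqref{order}, $\varphi$ is injective on every $H_x$. Each element of $H$ has a fixed point, so $\varphi$ is injective.

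By Lemma~\ref{conj}, $\alpha^{-1}\varphi(H)\alpha=H$ for some M\"obius transformation $\alpha$. Replace $\theta$ by $\theta\circ\alpha$ and $q$ by $\alpha^{-1}\circ q$. This preserves~1) and conjugates $\Gamma$ and $\varphi$ by $\alpha$, so that now
\[
H=\varphi(H)\subseteq\Gamma.
\]
Then $\theta$ is $H$-invariant, and by \eqref{equi} so is $p\circ q$. Hence there are rational functions $w$ and $t$ with
\[
\theta=w\circ p,\qquad p\circ q=t\circ p.
\]
It follows that $f\circ p=\theta\circ q=w\circ p\circ q=w\circ t\circ p$. As $p$ is onto, $f=w\circ t$, which proves~2).

Finally, for $z=p(x)$, the chain rule applied to $\theta=w\circ p$ gives
\[
\nu(w(z))=\deg_x\theta=\deg_xp\cdot\deg_zw=\nu'(z)\deg_zw.
\]
So $w:f^*(\Orb)\to\Orb$ is a covering map, and \eqref{rh} gives its degree. This proves~3).
\end{proof}

\section{Maps from a torus}\label{s4}

The second theorem of \cite{pak}, which plays no part in the above, also follows from Lemma~\ref{lift}. We use here the classical fact that a finite abelian M\"obius group is cyclic or a Klein four-group. The final step is as in \cite{pak}.

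\begin{theorem}[{\cite[Theorem 1.2]{pak}}]
Let $\Orb$ be a good orbifold on $\CP$ with $\chi(\Orb)>0$, and let $f:\C/\Lambda\to\CP$ be a holomorphic map from a torus such that $f^*(\Orb)$ has no singular points. Then $f=w\circ t$ and $\theta_{\Orb}=w\circ\theta_{w^*(\Orb)}$, where $t:\C/\Lambda\to\CP$ is holomorphic, $w$ is rational, and $w^*(\Orb)$ has signature $\{2,2,2\}$ or $\{d,d\}$, $d\geq1$ (the case $d=1$ meaning no singular points).
\end{theorem}

\begin{proof}
Let $\pi:\C\to\C/\Lambda$ be the projection. Lemma~\ref{lift} applied to $f\circ\pi$ gives $q:\C\to\CP$ with $f\circ\pi=\theta_{\Orb}\circ q$, and a homomorphism $\varphi:\Lambda\to\Gamma$. Let $v$ be a quotient map for the finite abelian group $K=\varphi(\Lambda)$. Since $\theta_{\Orb}$ is $K$-invariant and $v\circ q$ is $\Lambda$-invariant, we can write $\theta_{\Orb}=w\circ v$ and $v\circ q=t\circ\pi$. Hence $f=w\circ t$. The chain rule gives $\nu(w(v(x)))=|K_x|\deg_{v(x)}w$, so $w^*(\Orb)=\Orb_K$ by \eqref{pull}, and $v$ is its universal covering. The count in the proof of Lemma~\ref{conj} gives the signature $\{d,d\}$ for a cyclic group of order $d$, and $\{2,2,2\}$ for the four-group.
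\end{proof}

\end{document}
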